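\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Tmax}{T_{\mathrm{max}}}
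\newcommand{\en}{\mathrm{en}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\title[Energy convergence for focusing 2D Bose gases]{Energy convergence for focusing 2D Bose gases up to the blow-up time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ bosons in the plane with pair interaction $(N-1)^{-1}R^2w(R\,\cdot)$, where $w$ may be arbitrarily negative, $R\to\infty$ and $\log R=o(N)$. This includes $R=N^\beta$ for all $\beta>0$. For condensates in $H^1$ we prove convergence to the cubic nonlinear Schr\"odinger equation in the energy trace norm, up to the blow-up time. In particular, the kinetic energy per particle does not blow up earlier. The initial state has to satisfy a tail condition, which holds for product states and cannot be dropped. For regular product states the excitations have total kinetic energy $O(\log R)$. Both this bound and the range $\log R=o(N)$ are optimal. The proof rests on an exponential bound for the number of excitations which requires no assumption on the energy.
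\end{abstract}

\maketitle

\section{Introduction}

A Bose--Einstein condensate with sufficiently strong attraction contracts and eventually collapses. In the effective description by the focusing nonlinear Schr\"odinger equation (NLS), collapse means that the kinetic energy diverges in finite time. Bo{\ss}mann, Dietze and Nam \cite{BDN} derived the two-dimensional NLS from the many-body dynamics for all times before this blow-up. Their convergence is in trace norm, and so it bounds the kinetic energy of the gas only from below. They expected that the gas does not collapse earlier than the NLS predicts, and left this open. Our aim is to prove convergence in a norm which controls the kinetic energy.

\subsection{Setting}
Let $\fH=L^2(\R^2)$. On the symmetric subspace of $\fH^{\otimes N}$ we consider $\Psi_N(t)=\ee^{-\ii tH_N}\Psi_{N,0}$, where $\|\Psi_{N,0}\|=1$ and
\begin{equation}
H_N=\sum_{j=1}^N(-\Delta_j)+\frac1{N-1}\sum_{j<k}w_R(x_j-x_k),\qquad w_R(x)=R^2w(Rx).
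\end{equation}
The inverse range $R=R_N\ge\ee$ depends on $N$; the scaling in \cite{BDN} is $R=N^\beta$. Since $w_R\to b\delta$ with $b=\int w$, the condensate is expected to solve
\begin{equation}\label{NLS}
\ii\partial_t\varphi=-\Delta\varphi+b|\varphi|^2\varphi,\qquad \varphi(0)=\varphi_0,\qquad\|\varphi_0\|=1.
\end{equation}

\subsection{Stability and instability}
Let $a^*$ be the best constant in $\|\nabla f\|^2\|f\|^2\ge\frac{a^*}2\|f\|_{L^4}^4$. The $H^1$ solutions of \eqref{NLS} are global if $b>-a^*$, while some of them blow up in finite time if $b<-a^*$ \cite{Wei}. In the second case the ground state energy of $H_N$ is of order $-NR^2$. Energy conservation then bounds the kinetic energy per particle only by $CR^2$, and a component of the wave function with squared norm $R^{-2}$ can change it by an amount of order one. We will allow $R$ to be almost exponentially large in $N$, so such components must be excluded with exponential accuracy.

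\subsection{Earlier derivations of the focusing NLS}
Under stability assumptions, \eqref{NLS} was derived by Chen--Holmer \cite{CH}, Jeblick--Pickl \cite{JP} and Nam--Napi\'orkowski \cite{NN}. The paper \cite{JP} also obtains convergence in a Sobolev trace norm, assuming stability of the second kind and a small energy variance. Junge--Visconti \cite{JV} proved stability of trapped systems with $\int w_-<a^*$, where $w_-=\max(-w,0)$, for $R=N^\beta$, $\beta>0$, and for $R=\exp(N^\sigma)$, $\sigma<1$. Using this, Reichmann \cite{Rei} recently derived the NLS and the Bogoliubov norm approximation for all $\beta>0$ and for $\sigma<1/4$, when $\int w_-<a^*$ and the initial data are localized. In the instability regime, the best result we know is that of \cite{BDN}, which gives trace norm convergence and the norm approximation for $\beta<3/2$ and $\varphi_0\in H^4$.

For boson stars with a regularized interaction, Michelangeli--Schlein \cite{MS} used convergence in the energy norm to identify the many-body and the effective collapse times. See \cite{AH,MPP} for Sobolev trace norms in the mean-field regime. Exponential bounds on the number of excitations along the dynamics were proved by Ginzburg--Rademacher--De~Palma \cite{GRD} for $N$-independent potentials, and static bounds for dilute gases by Nam--Rademacher \cite{NR}.

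\section{Main results}

\begin{assumption}\label{ass}
The potential $w\in L^\infty(\R^2)$ is real, even and compactly supported.
\end{assumption}

This assumption is in force throughout. It is the same as in \cite{BDN} and restricts neither the sign nor the size of $w$.

\subsection{Derivation of the NLS in the energy norm}
We recall the local theory of \eqref{NLS} from \cite[Chapter 4]{Caz}.

\begin{lem}\label{lem:NLS}
For $\varphi_0\in H^1$, equation \eqref{NLS} has a unique maximal solution $\varphi\in C([0,\Tmax);H^1)$. It belongs to $L^4([0,T];W^{1,4})$ for all $T<\Tmax$. If $\Tmax<\infty$, then $\|\nabla\varphi(t)\|\to\infty$ as $t\nearrow\Tmax$.
\end{lem}

Let $\gamma_N(t)=\Tr_{2,\dots,N}\kb{\Psi_N(t)}{\Psi_N(t)}$. We use the energy trace norm
\[
\|X\|_\en=\Tr\big|(1-\Delta)^{1/2}X(1-\Delta)^{1/2}\big|.
\]
With $q_0=1-\kb{\varphi_0}{\varphi_0}$, let $\cN_0=\sum_j(q_0)_j$ be the initial number of excitations, and put
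\[
\alpha_0=\Tr\big(q_0\gamma_N(0)\big),\qquad \kappa_0=\Tr\big((1-\Delta)q_0\gamma_N(0)q_0\big),\qquad L=\log R .
\]

\begin{theorem}[NLS evolution in the energy norm]\label{thm:1}
Let $R\to\infty$ with $\log R=o(N)$, let $\varphi_0\in H^1$ and $0<T<\Tmax$. There are $\delta,C>0$, depending only on $w$, $\varphi_0$ and $T$, such that the following holds with
\begin{equation}\label{tail}
\tau_N=R^2\,\|\id(\cN_0>\delta N)\Psi_{N,0}\|^2 .
\end{equation}
\begin{enumerate}
\item[(i)] If $\Tr|\gamma_N(t)-\kb{\varphi(t)}{\varphi(t)}|\to0$ at $t=0$, then this holds uniformly on $[0,T]$.
\item[(ii)] If $\|\gamma_N(0)-\kb{\varphi_0}{\varphi_0}\|_\en\to0$ and $\tau_N\to0$, then
\[
\lim_{N\to\infty}\ \sup_{0\le t\le T}\big\|\gamma_N(t)-\kb{\varphi(t)}{\varphi(t)}\big\|_\en=0 .
\]
\item[(iii)] If $\varphi_0\in H^4$, then for large $N$ and all $t\in[0,T]$,
\begin{align*}
\Tr\big|\gamma_N(t)-\kb{\varphi(t)}{\varphi(t)}\big|&\le C\big(\sqrt{\alpha_0+L/N}+R^{-2}\big),\\
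\big\|\gamma_N(t)-\kb{\varphi(t)}{\varphi(t)}\big\|_\en&\le C\big(\sqrt{\eps_N}+\eps_N+R^{-2}\big),\qquad \eps_N=\kappa_0+\tau_N+L/N .
\end{align*}
\end{enumerate}
\end{theorem}

For $\Psi_{N,0}=\varphi_0^{\otimes N}$ we have $\alpha_0=\kappa_0=\tau_N=0$. Theorem 3 of \cite{BDN} assumes $R=N^\beta$ with $\beta<3/2$ and $N\kappa_0\le C$. It gives the trace norm rate $N^{-s}$ for $s<\min(\beta/2,1/8,(3-2\beta)/16)$. Part (iii) gives $\sqrt{\log N/N}+N^{-2\beta}$ for every $\beta>0$, under the weaker condition $N\alpha_0\le C$.

\begin{cor}[No early blow-up]\label{cor}
Let $R$, $\varphi_0$ and $T$ be as in Theorem \ref{thm:1}, and assume that $\|\gamma_N(0)-\kb{\varphi_0}{\varphi_0}\|_\en\to0$. For $t\in[0,T]$, the distribution of $N^{-1}\sum_j(-\Delta_j)$ in the state $\Psi_N(t)$ converges weakly to the point mass at $\|\nabla\varphi(t)\|^2$. If moreover $\tau_N\to0$, then
\begin{equation}\label{kin}
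\lim_{N\to\infty}\Tr\big(-\Delta\gamma_N(t)\big)=\|\nabla\varphi(t)\|^2 .
\end{equation}
\end{cor}

The question raised after \cite[Corollary 4]{BDN} is whether the kinetic energy per particle stays under control before $\Tmax$. Take their hypotheses, namely $R=N^\beta$, $\varphi_0\in H^4$ and $N\kappa_0\le C$. Then convergence in distribution holds for all $\beta>0$. By Markov's inequality $\tau_N\le CN^{2\beta-1}$, so \eqref{kin} holds for $\beta<1/2$, and the kinetic energy per particle is bounded for $\beta=1/2$. For any $\beta$, \eqref{kin} holds once a moment $\lr{\Psi_{N,0},\cN_0^k\Psi_{N,0}}$ with $k>2\beta$ is bounded. Some condition on the tail is needed:

\begin{proposition}\label{prop:tail}
Let $b<-a^*$, and let $R$, $\varphi_0$ and $T$ be as in Theorem \ref{thm:1}. There are initial states with $\|\gamma_N(0)-\kb{\varphi_0}{\varphi_0}\|_\en\to0$ and $\Tr(-\Delta\gamma_N(T))\to\infty$.
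\end{proposition}

In this example $\kappa_0$ tends to zero slowly. We do not decide whether $N\kappa_0\le C$ alone implies \eqref{kin} for $\beta\ge1/2$.

\subsection{Bounds on the excitations}
We count excitations relative to the solution of the Hartree equation
\begin{equation}\label{hartree}
\ii\partial_tu=h(t)u,\qquad h=-\Delta+V,\qquad V=w_R*|u|^2,\qquad u(0)=\varphi_0 .
\end{equation}
Put $p=\kb uu$, $q=1-p$, $\cN(t)=\sum_jq_j(t)$, and
\[
\alpha(t)=\Tr(q\gamma_N),\qquad\kappa(t)=\Tr\big((1-\Delta)q\gamma_Nq\big).
\]
Thus $N\alpha$ is the expected number of excitations, and $N\kappa$ is their kinetic energy.

\begin{theorem}[Exponential propagation bound]\label{thm:2}
There is $C_w>0$, depending only on $w$, such that the following holds for all $N\ge2$, $R\ge\ee$, $\varphi_0\in H^1$ and $T>0$. Let
\[
M=\exp\Big(C_w+C_w\int_0^T\big(1+\|u(t)\|_{L^\infty}^2\big)\dd t\Big).
\]
Then for all $m\ge\log R$ and $t\in[0,T]$,
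\[
\big\|\id(\cN(t)>Mm)\,\ee^{-\ii tH_N}\,\id(\cN_0\le m)\big\|\le\ee^{-m}.
\]
\end{theorem}

For $T<\Tmax$, the constant $M$ stays bounded as $R\to\infty$, by Lemma \ref{lem:hartree}.

\begin{theorem}[Kinetic energy of the excitations]\label{thm:3}
Let $R\to\infty$, $\varphi_0\in H^4$ and $0<T<\Tmax$. There are $C,c>0$ such that, for large $N$ and all initial states:
\begin{enumerate}
\item[(i)] if $\log R=o(N)$, then $\sup_{[0,T]}\kappa\le C(\kappa_0+\tau_N+L/N)$;
\item[(ii)] if $\log R=O(N)$ and $b\neq0$, then $\sup_{[0,T]}\kappa\ge c\,L/N$.
\end{enumerate}
\end{theorem}

For product states and $b\ne0$, the maximum of $N\kappa$ is therefore of exact order $\log R$. Moreover, if $b\neq0$ and $N^{-1}\log R$ has a positive finite limit, however small, then the conclusion of Theorem \ref{thm:1}(ii) fails for every sequence of initial states (see \eqref{compare}). In this sense the range $\log R=o(N)$ is optimal.

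\subsection*{Notation}
We write $\lr{X}$ for the expectation in $\Psi_N(t)$, and $X_e$ for a two-body operator acting on the pair $e=\{i,j\}$. The symbols $a_x,a_x^*$ denote the usual annihilation and creation operators. In Section \ref{sec:exp} constants depend only on $w$. Elsewhere they may also depend on $\varphi_0$ and $T$.

\section{Proof strategy}

Energy methods for the excitations \cite{LNS,NN} need the generator to be coercive, and in the instability regime this is true only on a sector $\cN\le\theta N$ with small $\theta$. In \cite{BDN} the part of the wave function outside such a sector is shown to be polynomially small. Theorem \ref{thm:2} shows that it is exponentially small, which compensates for the factor $R^2$. Once this is known, an energy argument gives Theorem \ref{thm:1}.

\subsection{Subtracting the mean field}
Let $\nu=\lr{u,Vu}$ and
\[
Z=w_R(x_1-x_2)-V(x_1)-V(x_2)+\nu .
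\]
A direct computation gives
\begin{equation}\label{Z}
H_N=\sum_jh_j+\frac1{N-1}\sum_{j<k}Z_{jk}-\frac{N\nu}2,\qquad p_1Zp_1=p_2Zp_2=0 .
\end{equation}
We will decompose $Z$ with the projections $p_j,q_j$, as in the counting method of Pickl \cite{Pickl}.

\subsection{An estimate for complex couplings}
Let $\fX$ be a separable Hilbert space, $I=[t_0,t_1]$ and $(JF)(t)=\int_{t_0}^tF(s)\dd s$. All families of two-body operators in this subsection are strongly measurable and commute with the exchange of the two particles. We call a family $v(t)\ge0$ on $\fX\otimes\fX$ with $\int_I\|v\|^2<\infty$ \emph{$(C_0,n)$-admissible} if, for all pairs $e,e'\subset\{1,2,3,4\}$ and all $\psi\in\fX^{\otimes4}$,
\begin{equation}\label{adm}
\|v_e(\cdot)\psi\|_{L^2(I)}\le C_0\|\psi\|,\qquad \|v_eJv_{e'}\|_{L^2(I)\to L^2(I)}\le C_0(1+n\delta_{ee'}).
\end{equation}
These bounds then hold on any tensor power of $\fX$.

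\begin{proposition}\label{prop:key}
For every $C_0\ge1$ there is $\eta>0$ with the following property. Let $2\le k\le n$, let $v$ be $(C_0,n)$-admissible, and let $Y=v\sigma v$ with $\|\sigma(t)\|\le\eta$. Here $\sigma$ need not be self-adjoint. Then the solution on $\fX^{\otimes k}$ of
\[
\ii\partial_tU=\frac1n\sum_{1\le i<j\le k}Y_{ij}(t)\,U,\qquad U(t_0)=1,
\]
satisfies $\|U(t)\|\le2^k$ and $\|U^{-1}v_eU\psi\|_{L^2(I)}\le8C_0\|\psi\|$.
\end{proposition}

The framework is Kato's theory of smooth perturbations \cite{Kato}, which Iorio and O'Carroll \cite{IO} applied to weakly coupled systems with a fixed number of particles. Here $\eta$ must not depend on $n$. We achieve this by switching off the interactions of at most four particles at a time.

To deduce Theorem \ref{thm:2}, we expand $\Psi_N(t)$ in the number of particles that have interacted. This uses a non-unitary representation of the kind introduced by Dyson \cite{Dyson} for spin waves. The first $n\approx2m$ terms of the expansion solve an $n$-body equation with a non-self-adjoint interaction, and Proposition \ref{prop:key} shows that they decay geometrically.

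\medskip\noindent\textbf{Organization of the paper.} Section \ref{sec:hartree} treats the Hartree equation. Proposition \ref{prop:key} and Theorem \ref{thm:2} are proved in Section \ref{sec:exp}, and Theorem \ref{thm:3} in Section \ref{sec:kin}. The remaining statements follow in Section \ref{sec:concl}.

\section{Uniform estimates for the Hartree evolution}\label{sec:hartree}

Since $w_R$ is bounded, \eqref{hartree} is globally well-posed in $H^k$, $k\ge1$, for each fixed $R$. The solution lies in $L^4_{\rm loc}W^{1,4}$, and it conserves the mass and the energy $\mathcal E(u)=\lr{u,hu}-\nu/2$. The next lemma is a variant of \cite[Lemma 10]{BDN} for data in the energy space.

\begin{lem}\label{lem:hartree}
Let $\varphi_0\in H^1$ and $T<\Tmax$. As $R\to\infty$, we have $u\to\varphi$ in $C([0,T];H^1)$, and $\int_0^T\|u\|_{L^\infty}^2$ stays bounded. If $\varphi_0\in H^4$, then $\|u(t)\|_{H^4}\le C$ and $\|u(t)-\varphi(t)\|_{H^1}\le CR^{-2}$ on $[0,T]$ for large $R$.
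\end{lem}

\begin{proof}
On $I=[t_0,t_1]\subset[0,T]$ let $X=L^4(I;W^{1,4})$ and $X'=L^{4/3}(I;W^{1,4/3})$. The H\"older and Young inequalities give $\|(w_R*(f_1\overline{f_2}))f_3\|_{X'}\le C\prod_i\|f_i\|_X$. Hence, by the Strichartz estimates, $y=u-\varphi$ satisfies
\[
\|y\|_{L^\infty H^1}+\|y\|_X\le C\Big(\|y(t_0)\|_{H^1}+(\|\varphi\|_X+\|y\|_X)^2\|y\|_X+\|\varphi\|_X\,r_R\Big),
\]
where $r_R=\|w_R*|\varphi|^2-b|\varphi|^2\|_{L^2([0,T];H^1)}$. Since $|\varphi|^2\in L^2H^1$, we have $r_R\to0$. Divide $[0,T]$ into finitely many intervals on which $\|\varphi\|_X$ is small. A continuity argument on each of them bounds the left side by $Cr_R$ for large $R$. Together with $W^{1,4}\subset L^\infty$, this proves the first claim.

If $\varphi_0\in H^4$, then the product estimate $\|Vu\|_{H^4}\le C\|u\|_{L^\infty}^2\|u\|_{H^4}$ and Gr\"onwall's lemma bound $u$ in $H^4$. The limit $\varphi$ inherits this bound. Since $w$ is even, $|\int w_R(x)\ee^{-\ii k\cdot x}\dd x-b|\le C|k|^2R^{-2}$, and so $r_R\le CR^{-2}$.
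\end{proof}

\section{The exponential propagation bound}\label{sec:exp}

\subsection{Few-body estimates}
Let $I=[t_0,t_1]$ have length at most one, and let $f>0$ satisfy $\int_If\le1$. Let $V(t)$ be any real potential with $\|V(t)\|_{L^\infty}\le f(t)$, and let $S(t)$ be the propagator of $-\Delta+V$ with $S(t_0)=1$. Define
\begin{equation}\label{v}
W(t)=(S\otimes S)^*\,|w_R(x_1-x_2)|\,(S\otimes S),\qquad v(t)=\big(W(t)+f(t)\big)^{1/2}.
\end{equation}

\begin{lem}\label{lem:few}
There is $C_0\ge1$, depending only on $w$, such that $v$ is $(C_0,n)$-admissible on $\fH$ for all $n\ge L$. The same is true on $\fX=\mathbb Co\oplus\fH$, where $o$ is an additional unit vector and $W$ is extended by zero.
\end{lem}

For negative spectral parameters, resolvent bounds like those below are familiar from planar point interactions \cite{DFT}. We need them uniformly along a line above the spectrum.

\begin{proof}
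Let $\omega=|w_R|^{1/2}$, let $H_0=-\Delta$ on $\R^8$, and set $G_0F(t)=\int_{t_0}^t\ee^{-\ii(t-s)H_0}F(s)\dd s$.

\medskip\noindent\textbf{Step 1: Reduction for the free evolution.}
For $\psi\in\fH$ we have $\sup_r\int_\R|\ee^{2\ii t\Delta}\psi(r)|^2\dd t\le C\|\psi\|^2$. To see this, write the Fourier integral in polar coordinates with radial variable $|k|^2$, and use Plancherel's theorem in $t$. Applying this in the relative coordinate of the pair $e$ gives
\begin{equation}\label{smooth}
\|\omega_e\ee^{-\ii tH_0}\psi\|_{L^2(\R)}\le C\|w\|_{L^1}^{1/2}\|\psi\| .
\end{equation}
Next we claim that
\begin{equation}\label{ret}
\|\omega_eG_0\omega_{e'}\|_{L^2(I)\to L^2(I)}\le C(1+L\delta_{ee'}).
\end{equation}
After conjugation with $\ee^{-t}$ and a Fourier transform in $t$, it suffices to prove this bound for $\omega_e(H_0-z)^{-1}\omega_{e'}$, uniformly on the line $\Im z=1$.

Let $e=e'$. Fixing all momenta except the relative one, we obtain $\omega(-2\Delta-\zeta)^{-1}\omega$ on $L^2(\R^2)$, with $\Im\zeta=1$. The resolvent kernel is $(4\pi)^{-1}K_0(\sqrt{-\zeta/2}\,|x-y|)$, which is bounded by $C(1+\log_+|x-y|^{-1})$. The Hilbert--Schmidt norm is therefore at most $CL$.

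Let $e\ne e'$. With $F_r(y,x_3,x_4)=F(y+r,y,x_3,x_4)$ we have
\[
\widehat{\omega_{12}F}(k)=\frac1{2\pi}\int\omega(r)\,\ee^{-\ii k_1\cdot r}\,\widehat{F_r}(k_1+k_2,k_3,k_4)\dd r,\qquad\int\omega(r)\|F_r\|\dd r\le\|w\|_{L^1}^{1/2}\|F\|.
\]
We use this formula for both pairs and fix both variables $r$. For $e=\{1,2\}$ and $e'=\{1,3\}$, fix $P=k_1+k_2+k_3$ and $k_4$, and put $\xi=k_3-P/3$, $\xi'=k_2-P/3$. For $e=\{1,2\}$ and $e'=\{3,4\}$, fix $k_1+k_2$ and $k_3+k_4$, and put $\xi=(k_3-k_4)/2$, $\xi'=(k_1-k_2)/2$. In both cases one test function depends only on $\xi$, the other only on $\xi'$, and the phases factorize. It remains to show that the kernels
\begin{equation}\label{kernels}
\big(|\xi|^2+|\xi'|^2+\xi\cdot\xi'-\zeta\big)^{-1}\qquad\text{and}\qquad\big(|\xi|^2+|\xi'|^2-\zeta\big)^{-1}
\end{equation}
define bounded operators on $L^2(\R^2)$, uniformly in $\Im\zeta>0$.

\medskip\noindent\textbf{Step 2: The kernels \eqref{kernels}.}
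Put $s=|\xi|^2$ and $s'=|\xi'|^2$. The second kernel acts only on radial functions. Up to a reflection it is the convolution with $(s-\zeta)^{-1}$, whose Fourier transform is uniformly bounded.

For the first kernel we decompose into angular momentum sectors. For $B\ge0$, $A\notin\R$ and $j\in\mathbb Z$, the residue theorem gives
\[
\Big|\int_0^{2\pi}\frac{\ee^{\ii j\vartheta}\dd\vartheta}{A+B\cos\vartheta}\Big|\le\frac{2\pi}{|A^2-B^2|^{1/2}}\le\frac{2\pi}{|(\Re A)^2-B^2|^{1/2}} .
\]
We apply this with $A=s+s'-\zeta$ and $B=\sqrt{ss'}$. Let $E=\Re\zeta$, $x=s-2E/3$ and $y=s'-2E/3$. In each sector the kernel is then bounded by a constant times
\[
k(x,y)=|\Pi(x,y)|^{-1/2},\qquad\Pi=x^2+xy+y^2-E^2/3 .
\]
By scaling, it suffices to bound $k$ on $L^2(\R)$ for $E=0$ and $E^2=3$. If $E=0$, or outside a neighbourhood of the ellipse $\Pi=0$, we have $k\le C(|x|+|y|)^{-1}$, and Hilbert's inequality applies. Cover the ellipse by finitely many rectangles, on each of which $|\partial_y\Pi|\ge c$ or $|\partial_x\Pi|\ge c$. On a rectangle of the first type, $\sup_x\int k^{3/2}\dd y<\infty$. Also $\sup_y\int k^{1/2}\dd x<\infty$, because $\Pi$ is a monic quadratic polynomial in $x$. The Cauchy--Schwarz inequality with $k=k^{3/4}k^{1/4}$ gives boundedness. The second type is symmetric. This proves \eqref{ret}.

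\medskip\noindent\textbf{Step 3: Adding $V$ and $f$.}
By \eqref{smooth} and its dual, $\omega_eG_0:L^1(I)\to L^2(I)$ and $G_0\omega_e:L^2(I)\to L^\infty(I)$ are bounded. The operator $\mathbf V=\sum_{j\le4}V(t,x_j)$ maps $L^\infty(I)$ to $L^1(I)$ with norm at most $4$. With $G=S^{\otimes4}J(S^{\otimes4})^*$, Duhamel's formula gives
\[
S^{\otimes4}\psi=\ee^{-\ii(t-t_0)H_0}\psi-\ii G_0\mathbf VS^{\otimes4}\psi,\qquad G=G_0-\ii G_0\mathbf VG_0-G_0\mathbf VG\mathbf VG_0 .
\]
Hence \eqref{adm} holds for $W^{1/2}$. In particular, $W_e^{1/2}J:L^1\to L^2$ and $JW_e^{1/2}:L^2\to L^\infty$ are bounded. Multiplication by $f^{1/2}$ is a contraction from $L^\infty$ to $L^2$ and from $L^2$ to $L^1$. So the bounds persist if either weight, or both, is replaced by $f^{1/2}$. Since $v$ equals $W^{1/2}+f^{1/2}$ times a contraction commuting with it, \eqref{adm} follows.

On $\fX$, the projections onto $o$ in the four factors commute with $J$ and with every $v_e$. In each of their joint eigenspaces, $W_e$ is either zero or as before.
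\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
For $X\subset\{1,\dots,k\}$, let $U_X$ be the propagator on $\fX^{\otimes k}$ generated by $n^{-1}\sum_{e\subset X}Y_e$. It is invertible and commutes with operators that act only on particles outside $X$. For an operator $O$, write $O^X=U_X^{-1}OU_X$. Define
\begin{gather*}
\Lambda_0=\max_{X'\subset X,\ |X\setminus X'|\le4}\ \sup_{t\in I}\|U_{X'}^{-1}U_X\|,\qquad
\Lambda_1=\max_{X,e}\ \sup_{\|\psi\|=1}\|v_e^X\psi\|_{L^2(I)},\\
\Lambda_2=\max_{X,e,e'}\ \frac{\|v_e^XJv_{e'}^X\|_{L^2(I)\to L^2(I)}}{1+n\delta_{ee'}} ,
\end{gather*}
where each maximum is also taken over the two interactions $\sigma$ and $\sigma^*$. Replacing $\sigma$ by $\sigma^*$ turns $U_X$ into $(U_X^{-1})^*$. Therefore $\Lambda_0$ also bounds $U_X^{-1}U_{X'}$, and $\Lambda_1$ also bounds the adjoints $(v_e^X)^*$.

Since $\sigma_e$ commutes with $U_{X\setminus e}$, we have $\|\sigma_e^X\|\le\Lambda_0^2\eta$. For $X'\subset X$ with $|X\setminus X'|\le4$, the operator $B=U_{X'}^{-1}U_X$ satisfies
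\begin{equation}\label{Bdot}
\ii\dot B=\frac1n\sum_dv_d^{X'}\,B\,\sigma_d^X\,v_d^X,\qquad B(t_0)=1 .
\end{equation}
The sum runs over the pairs $d\subset X$ not contained in $X'$, of which there are at most $4n$. Integrating between two vectors and using Cauchy--Schwarz in time, we get
\begin{equation}\label{L0}
\Lambda_0\le1+4\eta\Lambda_0^3\Lambda_1^2 .
\end{equation}

Now fix $X,e,e'$ and take $X'=X\setminus(e\cup e')$. Then $v_e^{X'}=v_e$ and $v_e^X=B^{-1}v_eB$, and the same holds for $e'$. The product rule gives $BJ=JB+J\dot BJ$, and $B\psi=\psi+J\dot B\psi$ for constant $\psi$. Inserting \eqref{Bdot}, we find
\begin{align*}
v_e^XJv_{e'}^X&=B^{-1}(v_eJv_{e'})B-\frac\ii n\sum_dB^{-1}\big(v_e^{X'}Jv_d^{X'}\big)B\sigma_d^X\big(v_d^XJv_{e'}^X\big),\\
v_e^X\psi&=B^{-1}v_e\psi-\frac\ii n\sum_dB^{-1}\big(v_e^{X'}Jv_d^{X'}\big)B\sigma_d^X\,v_d^X\psi .
\end{align*}
We have $n^{-1}\sum_d(1+n\delta_{ed})\le5$ and $n^{-1}\sum_d(1+n\delta_{ed})(1+n\delta_{de'})\le6(1+n\delta_{ee'})$. Hence
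\begin{equation}\label{L12}
\Lambda_2\le C_0\Lambda_0^2+6\eta\Lambda_0^4\Lambda_2^2,\qquad\Lambda_1\le C_0\Lambda_0+5\eta\Lambda_0^4\Lambda_2\Lambda_1 .
\end{equation}

Replace $\sigma$ by $s\sigma$ with $s\in[0,1]$. Since $\|v\|\in L^2(I)$, the $\Lambda_i$ are finite and continuous in $s$. At $s=0$ we have $\Lambda_0=1$ and $\Lambda_1,\Lambda_2\le C_0$. If $\eta$ is small in terms of $C_0$, then \eqref{L0} and \eqref{L12} improve the bounds $\Lambda_0\le2$ and $\Lambda_1,\Lambda_2\le8C_0$ to $\Lambda_0\le3/2$ and $\Lambda_1,\Lambda_2\le5C_0$. By continuity they hold at $s=1$. Finally, $U$ is the ordered product of the $k$ operators $U_{\{1,\dots,j-1\}}^{-1}U_{\{1,\dots,j\}}$, so $\|U\|\le2^k$. \qed

\subsection{Proof of Theorem \ref{thm:2}}
Let $\lambda(t)=1+\|u(t)\|_{L^\infty}^2$ and $f=A\lambda$, with $A\ge1+\|w\|_{L^1}$. We first prove the following short-time statement.

\medskip\noindent\emph{There are $A$ and $\delta_0\in(0,1/10]$, depending only on $w$, with this property. Let $I=[t_0,t_1]$ satisfy $\int_If\le1$, and let $m$ be an integer with $L\le m\le\delta_0N$. Then for $t\in I$,}
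\begin{equation}\label{onestep}
\big\|\id(\cN(t)>3m)\,\ee^{-\ii(t-t_0)H_N}\,\id(\cN(t_0)\le m)\big\|\le\ee^{-2m}.
\end{equation}

We work in the interaction picture with respect to the propagator $S(t)$ of $h(t)$. Then $u$, $p$, $q$ and $\cN$ are frozen at their values at $t_0$. By \eqref{Z}, up to a phase the equation becomes
\[
\ii\partial_t\Psi=\cV(t)\Psi,\qquad\cV=\frac1{N-1}\sum_{j<k}\widetilde Z_{jk},\qquad\widetilde Z=(S\otimes S)^*Z(S\otimes S),
\]
and $p_j\widetilde Zp_j=0$. Let $\Psi(t_0)$ be normalized and supported in $\cN\le m$. Set
\[
n=2m+3\le5m,\qquad\eps=\sqrt{n/N},\qquad D=\eps p+q .
\]

\medskip\noindent\textbf{Step 1: A triangular system.}
For a symmetric $k$-particle vector $\phi$, not necessarily orthogonal to $u$, define
\[
E\phi=c_{N,k}\,\frac{a^*(u)^{N-k}}{\sqrt{(N-k)!}}\,D^{\otimes k}\phi,\qquad c_{N,k}^2=\frac{N!}{N^k(N-k)!}\le1 .
\]
If exactly $l$ particles of $\phi$ are in the state $u$, then $E\phi$ has $\cN=k-l$, and
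\[
\|E\phi\|^2=c_{N,k}^2\,\eps^{2l}\binom{N-k+l}{l}\|\phi\|^2\le\frac{n^l}{l!}\|\phi\|^2 .
\]
Hence $\|E\|\le\ee^{n/2}$ on each $k$-particle sector.

Up to a factor independent of $k$, the vector $E\phi$ is the $N$-particle component of $\exp(\sqrt Na^*(u))D^{\otimes k}\phi$. Commuting $a_x$ through the exponential replaces it by $a_x+\sqrt Nu(x)$. It follows that $\cV E=E(\cV_0+\cV_1+\cV_2)$ on the sectors $k\le N-2$. Here $\cV_i$ is the part of
\begin{equation}\label{Vhat}
\frac1{2(N-1)}\int Z'(x,y;x',y')\,a_x^*a_y^*\big((Da)_{x'}+\sqrt Nu(x')\big)\big((Da)_{y'}+\sqrt Nu(y')\big)
\end{equation}
which raises the particle number by $i$, and $Z'=(D^{-1}\otimes D^{-1})\widetilde Z$. Because $p_j\widetilde Zp_j=0$, a particle which enters in the state $u$ leaves in the range of $q$, where $D^{-1}=1$. Thus on the sectors $k\le n$,
\begin{equation}\label{crude}
\|\cV_1\|+\|\cV_2\|\le C\Big(\frac{n^{3/2}}{\eps\sqrt N}+n\Big)\|Z\|\le CnR^2\le Cn\,\ee^{2m}.
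\end{equation}

As in \cite{LNSS}, write $\Psi(t_0)=\sum_{k\le m}((N-k)!)^{-1/2}a^*(u)^{N-k}\psi_k$, with $\psi_k\in(q\fH)^{\otimes k}$ and $\sum_k\|\psi_k\|^2=1$. Put $\psi_k=0$ for $k>m$. For $0\le k\le n$, let $\phi_k$ solve
\begin{equation}\label{tri}
\ii\partial_t\phi_k=\cV_0\phi_k+\cV_1\phi_{k-1}+\cV_2\phi_{k-2},\qquad\phi_k(t_0)=c_{N,k}^{-1}\psi_k ,
\end{equation}
with $\phi_{-1}=\phi_{-2}=0$. Then $\sum_kE\phi_k(t_0)=\Psi(t_0)$. Also $\sum_k\|\phi_k(t_0)\|^2\le2^m$, since $c_{N,k}^2\ge2^{-k}$ for $k\le N/2$.

\medskip\noindent\textbf{Step 2: An $n$-body equation.}
Let $K\ge1$ and $\fX=\mathbb Co\oplus\fH$. Define $\iota:\fX\to\fH$ by $\iota o=K\eps^{-1}u$ and $\iota|_\fH=D$. On $\fX\otimes\fX$ let
\[
Y=\frac n{N-1}\,Z'\,(\iota\otimes\iota),\qquad\text{and put}\qquad\widehat\Psi=\sum_{k=0}^nc_{n,k}K^k\,\frac{a^*(o)^{n-k}}{\sqrt{(n-k)!}}\,\phi_k .
\]
Up to a constant, $\widehat\Psi$ is the $n$-particle component of $\exp(\sqrt na^*(o))\sum_kK^k\phi_k$. The range of $Y$ lies in $\fH\otimes\fH$, so $n^{-1}\sum_{i<j}Y_{ij}$ contains no factor $a^*(o)$. Commuting it through the exponential replaces $a(o)$ by $\sqrt n$. Since $\sqrt n\,\iota o=K\sqrt Nu$, comparison with \eqref{Vhat} shows that the result is $\cV_0+K\cV_1+K^2\cV_2$. Therefore \eqref{tri} implies
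\begin{equation}\label{nbody}
\ii\partial_t\widehat\Psi=\frac1n\sum_{1\le i<j\le n}Y_{ij}\widehat\Psi .
\end{equation}

We compare $Y$ with the weight $v$ in \eqref{v}. Split the output of each particle according to $p,q$, and its input according to $o,p,q$. The prefactor $n/(N-1)$ is at most $2\eps^2$. An output $p$ contributes $\eps^{-1}$, an input $o$ contributes $K\eps^{-1}$, and an input $p$ contributes $\eps$. Since $p_j\widetilde Zp_j=0$, each particle contributes at most $K\eps^{-1}$ to a nonzero block. So the block $q_1q_2\widetilde Zq_1q_2$ has coefficient at most $2\eps^2$. Every other block has coefficient at most $2K^2$, and in it $\widetilde Z$ stands next to a projection $p_j$.

From $|\widetilde Z|\le W+C\lambda$ and $\||w_R|*|u(t)|^2\|_{L^\infty}\le C\lambda$ we get
\[
\||\widetilde Z|^{1/2}p_j\|\le C\lambda^{1/2},\qquad\||\widetilde Z|^{1/2}q_1q_2\psi\|\le C\|v\psi\|,\qquad\lambda^{1/2}\|\psi\|\le A^{-1/2}\|v\psi\| .
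\]
Consequently $\sigma=v^{-1}Yv^{-1}$ satisfies
\begin{equation}\label{sigma}
\|\sigma\|\le C\big(\delta_0+K^2A^{-1/2}\big).
\end{equation}
The constant $C_0$ in Lemma \ref{lem:few} does not depend on $A$. Given $K$, we can therefore choose $A$ and $\delta_0$ such that Proposition \ref{prop:key} applies to \eqref{nbody}. It gives $\|\widehat\Psi(t)\|\le2^nK^m2^{m/2}$. The terms of $\widehat\Psi$ are orthogonal, and $c_{n,k}^2\ge n!/n^n\ge\ee^{-n}$. Hence, with a universal constant $C_1$,
\begin{equation}\label{decay}
\|\phi_k(t)\|\le\ee^{n/2}2^n2^{m/2}K^{m-k}\le(C_1/K)^m,\qquad2m\le k\le n .
\end{equation}

\medskip\noindent\textbf{Step 3: Comparison with the true dynamics.}
The vector $\Psi'=\sum_{k\le n-2}E\phi_k$ is supported in $\cN\le2m+1\le3m$ and equals $\Psi$ at $t_0$. It satisfies
\[
(\ii\partial_t-\cV)\Psi'=-E\big(\cV_1\phi_{n-2}+\cV_2\phi_{n-2}+\cV_2\phi_{n-3}\big).
\]
Since $\cV$ is self-adjoint and $|I|\le1$, the bounds \eqref{crude} and \eqref{decay} give
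\[
\|\Psi(t)-\Psi'(t)\|\le Cn\,\ee^{n/2+2m}(C_1/K)^m .
\]
We fix $K$, depending only on $w$, such that the right side is at most $\ee^{-2m}$ for all $m\ge1$. Then we fix $A$ and $\delta_0$ according to \eqref{sigma}. This proves \eqref{onestep}.

\medskip\noindent\textbf{Step 4: Iteration.}
Divide $[0,T]$ into $j_*=\lceil A\int_0^T\lambda\rceil$ intervals with $\int f\le1$, and choose $C_w$ such that $M\ge2\cdot3^{j_*}/\delta_0$. Let $m\ge L$ be real. If $Mm\ge N$ there is nothing to prove. Otherwise the integers $m_j=3^j\lceil m\rceil$ satisfy $m_{j_*}\le\min(\delta_0N,Mm)$. Apply \eqref{onestep} with $m_0,m_1,\dots$ on the successive intervals. By unitarity, the errors add up to at most $\sum_j\ee^{-2m_j}\le\ee^{-m}$. \qed

\medskip
Splitting the initial state at $\cN_0=m$, we obtain for $m\ge L$
\begin{equation}\label{prob}
\lr{\id(\cN(t)>Mm)}\le2\|\id(\cN_0>m)\Psi_{N,0}\|^2+2\ee^{-2m}.
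\end{equation}
Integration over $m$ yields
\begin{equation}\label{alpha}
\alpha(t)\le2M(\alpha_0+L/N).
\end{equation}

\section{The kinetic energy of the excitations}\label{sec:kin}

In this section $T<\Tmax$ and $R$ is large, so that $M$ and $\|u\|_{H^1}$ are bounded on $[0,T]$. We write $\ell=L/N$ and assume that $\ell$ is bounded; constants may depend on this bound. We may assume $\kappa_0<\infty$. Then $\Psi_N(t)$ stays in $H^1$, and $\kappa$ is locally bounded in time.

\subsection{Estimates of the interaction}

\begin{lem}\label{lem:static}
On $\fH^{\otimes k}$ we have $\sum_{i<j}|w_R(x_i-x_j)|\le C(k+L)\sum_j(1-\Delta_j)$.
\end{lem}

\begin{proof}
Denote the left side by $\mathcal W$. Put $n=k+\lceil L\rceil$ and $H=\sum_j(-\Delta_j)-\eta\mathcal W/n$. Apply Lemma \ref{lem:few} and Proposition \ref{prop:key} with $I=[0,1]$, $V=0$, $f=1$ and $Y=-\eta W$. In this case $U$ is unitary, so
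\[
\int_0^1\lr{\ee^{-\ii tH}\psi,\mathcal W\ee^{-\ii tH}\psi}\dd t\le Ck^2\|\psi\|^2 .
\]
If $\psi$ lies in the spectral subspace $H\le-E$, the integrand is at least $nE\|\psi\|^2/\eta$. Hence this subspace is trivial unless $E\le Ck$. So $H\ge-Ck$, which gives the claim.
\end{proof}

For $r\in\{2,3\}$ and $X\subset\{1,\dots,r\}$, let $Q_X=\prod_{j\in X}q_j\prod_{j\le r,\,j\notin X}p_j$. With $\rho=|w_R|*|u|^2$, define
\[
\Omega=1+\sum_{i<j\le r}|w_R(x_i-x_j)|+\sum_{j\le r}\rho(x_j),\qquad\|\psi\|_\Omega=\|\Omega^{1/2}\psi\| .
\]

\begin{lem}\label{lem:block}
Let $G$ act on the first $r$ particles. Suppose that $|\lr{\chi,G\psi}|\le\|\chi\|_\Omega\|\psi\|_\Omega$, and that $Q_XGQ_{X'}=0$ whenever $|X|+|X'|\le1$. Then
\begin{equation}\label{block1}
|\lr G|\le C(\kappa+\ell).
\end{equation}
If $r=2$, then for every $\theta\in(0,1)$ also
\begin{equation}\label{block2}
|\lr G|\le C(\theta+\ell)\kappa+C_\theta(\alpha+\ell)+CR^2\lr{\id(\cN>\theta N)} .
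\end{equation}
\end{lem}

\begin{proof}
Let $\Psi_{(k)}=\id(\cN=k)\Psi_N$, and set
\[
\alpha_{(k)}=\|q_1\Psi_{(k)}\|^2=\tfrac kN\|\Psi_{(k)}\|^2,\qquad\kappa_{(k)}=\|(1-\Delta_1)^{1/2}q_1\Psi_{(k)}\|^2 .
\]
These sum to $\alpha$ and $\kappa$, respectively. We claim that
\begin{equation}\label{blocks}
\|Q_X\Psi_{(k)}\|_\Omega^2\le C\begin{cases}\|\Psi_{(k)}\|^2,&|X|=0,\\ (\alpha_{(k)}\kappa_{(k)})^{1/2},&|X|=1,\\ (k/N+\ell)\,\kappa_{(k)},&|X|\ge2.\end{cases}
\end{equation}
Indeed, $p_j|w_R(x_i-x_j)|p_j=\rho(x_i)p_j$ and $\lr{u,\rho u}\le C$. Since $\|\rho\|_{L^2}\le C$, the Gagliardo--Nirenberg inequality gives $\lr{\psi,\rho(x_1)\psi}\le C\|\psi\|\|\nabla_1\psi\|$. By symmetry, $\|(1-\Delta_1)^{1/2}q_1q_2\Psi_{(k)}\|^2\le(k/N)\kappa_{(k)}$. These facts cover all terms except $|w_R(x_i-x_j)|$ with $i,j\in X$. For those, Lemma \ref{lem:static}, applied to the $k$ excited particles, gives
\[
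\binom N2\big\||w_R(x_1-x_2)|^{1/2}q_1q_2\Psi_{(k)}\big\|^2\le C(k+L)N\kappa_{(k)} .
\]
This proves \eqref{blocks}.

The block $Q_XGQ_{X'}$ changes $\cN$ by $|X|-|X'|$. We apply \eqref{blocks} in each sector and sum over $k$ with H\"older's inequality. The blocks for which $(|X|,|X'|)$ is, up to order, $(1,1)$, $(\ge2,0)$, $(\ge2,1)$ and $(\ge2,\ge2)$ are bounded by $C$ times
\[
(\alpha\kappa)^{1/2},\qquad\kappa^{1/2}(\alpha+\ell)^{1/2},\qquad\kappa^{3/4}\alpha^{1/4},\qquad\kappa,
\]
respectively. This gives \eqref{block1}. The first three terms are at most $\theta\kappa+C_\theta(\alpha+\ell)$. For $r=2$, the last block preserves $\cN$. There we use \eqref{blocks} for $k\le\theta N$, and $\Omega\le CR^2$ for $k>\theta N$. This gives \eqref{block2}.
\end{proof}

\subsection{The upper bound}
Assume $\ell\to0$ and $\varphi_0\in H^1$. By \eqref{Z}, the conserved quantity $N^{-1}\lr{H_N}-\mathcal E(u)$ equals $\cL(t)+\cQ(t)$, where
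\[
\cL=2\Re\lr{q_1h_1p_1},\qquad\cQ=\kappa-(1+\lr{u,hu})\alpha+\lr{q_1V(x_1)q_1}+\tfrac12\lr{Z_{12}} .
\]
We have $|\lr{q_1V(x_1)q_1}|\le C(\alpha\kappa)^{1/2}$, and Lemma \ref{lem:block} applies to a constant multiple of $Z$. Thus $|\cQ|\le C(\kappa+\ell)$. Fixing a small $\theta$ in \eqref{block2}, we also get for large $N$
\[
\kappa\le2\cQ+C(\alpha+\ell)+CR^2\lr{\id(\cN>\theta N)} .
\]
Let $M_*$ be an upper bound for $M$ which does not depend on $R$, and define $\delta=\theta/M_*$. For large $N$ we have $L\le\delta N/2$, so \eqref{prob} with $m=\delta N$ gives
\[
R^2\lr{\id(\cN(t)>\theta N)}\le2\tau_N+2\ee^{-\delta N}\le2\tau_N+C\ell .
\]
Using \eqref{alpha} and $\cQ(t)=\cQ(0)+\cL(0)-\cL(t)$, we conclude that
\begin{equation}\label{master}
\kappa(t)\le C(\kappa_0+\tau_N+\ell)+2|\cL(t)-\cL(0)|,\qquad t\in[0,T].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:3}(i)]
Now $\varphi_0\in H^4$. The function $\xi=qhu$ is bounded in $H^2\subset L^\infty$, and $\cL=\lr{B_1}$ with $B=\kb\xi u+\kb u\xi$. Since $\partial_t+\ii h$ annihilates $u$ and commutes with $q$,
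\[
\dot B+\ii[h,B]=B':=\kb\zeta u+\kb u\zeta,\qquad\zeta=q\dot Vu .
\]
By \eqref{Z} and symmetry, $\dot\cL=\frac12\lr G$ with $G=\ii[Z_{12},B_1+B_2]+B_1'+B_2'$. The operators $\Omega^{1/2}B_j$ and $B'_j$ are bounded uniformly in $R$. Hence $|\lr{\chi,G\psi}|\le C\|\chi\|_\Omega\|\psi\|_\Omega$.

To check the second hypothesis of Lemma \ref{lem:block}, note that $p_2[Z,B_1]p_2=0$ and $p_2B_2'p_2=0$. Since $\partial_t|u|^2=2\Im(\bar u\xi)$ and $w$ is even,
\[
p_2\,\ii[Z,B_2]\,p_2=-2\Im\Big(\big(w_R*(\bar u\xi)\big)(x_1)-\lr{u,V\xi}\Big)p_2=\big(\lr{u,\dot Vu}-\dot V(x_1)\big)p_2 .
\]
This operator maps $u\otimes u$ to $-\zeta\otimes u$, which cancels $B_1'(u\otimes u)$. So $p_2Gp_1p_2=0$. As $G$ is self-adjoint and symmetric in the two particles, the hypothesis follows. Hence $|\dot\cL|\le C(\kappa+\ell)$ by \eqref{block1}. We insert this in \eqref{master} and apply Gr\"onwall's lemma.
\end{proof}

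\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thm:3}(ii)]
Suppose that $\kappa\le\eps\ell$ on $[0,T]$ for some $\eps\in(0,1)$. We test the equation against a logarithmic pair profile. Let $g(x)=\chi(L^{-1}\log|x|)$, where $\chi$ is smooth, equal to $1$ on $(-\infty,-3/4]$ and equal to $0$ on $[-1/2,\infty)$. For large $R$ we have $g=1$ on the support of $w_R$, and
\[
\|\nabla g\|_{L^2}\le CL^{-1/2},\qquad\|\nabla g\|_{L^1}+\|g\|_{L^2}\le CR^{-1/2}.
\]
Put $F_0=g(x_1-x_2)\,u\otimes u$, $F=q_1q_2F_0$ and $O=\kb{u\otimes u}F$. By \eqref{Z},
\begin{equation}\label{test}
\ii\frac{\mathrm d}{\mathrm dt}\lr O=\big\langle\,\kb{u\otimes u}{q_1q_2\Xi}\,\big\rangle+\frac{\lr{[O,Z_{12}]}}{N-1}+\frac{2(N-2)}{N-1}\lr{[O,Z_{13}]},
\end{equation}
where
\[
\Xi=(h_1+h_2-\ii\partial_t)F_0=-2\operatorname{div}_{x_1}\big(\nabla g\;u\otimes u\big)+2\nabla g\cdot(u\otimes\nabla u).
\]
Here $\nabla g$ is evaluated at $x_1-x_2$.

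\medskip\noindent\emph{The left side and the three-body term.}
We have $\|F\|+\sup_{x_1}\|F(x_1,\cdot)\|\le CR^{-1/2}$. Hence $O$, $|Z_{13}|^{1/2}O$ and $|Z_{13}|^{1/2}O^*$ have norm at most $CR^{-1/2}$. From $O=p_1p_2Oq_1q_2$ and $p_3Z_{13}p_3=0$ we see that the blocks of $O$ and of $[O,Z_{13}]$ with $|X|+|X'|\le1$ vanish. So \eqref{block1} gives
\[
|\lr O|+|\lr{[O,Z_{13}]}|\le CR^{-1/2}L/N=o(1/N).
\]

\medskip\noindent\emph{The kinetic term.}
The kernel $\Xi'=(1-\Delta_1)^{-1/2}\Xi$ has Hilbert--Schmidt norm at most $CL^{-1/2}$ and operator norm at most $CR^{-1/2}$. In second quantization, the first term on the right of \eqref{test} equals
\[
\frac1{N(N-1)}\int\big\langle a^*\big(q\Xi'(x,\cdot)\big)a(u)^2\Psi_N,\ \big((1-\Delta)^{1/2}qa\big)_x\Psi_N\big\rangle\dd x .
\]
By Cauchy--Schwarz and the canonical commutation relations, its modulus is at most
\[
\frac CN\sqrt{N\kappa}\,\big(\|\Xi'\|_{\rm HS}+\|\Xi'\|_{\rm op}\sqrt{N\alpha}\big)\le\frac{C\sqrt\eps}N .
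\]

\medskip\noindent\emph{The two-body term.}
By \eqref{blocks}, $\|\Psi_N-p_1p_2\Psi_N\|_\Omega^2\le C\kappa\le C\eps$. Since $\|F\|_\Omega+\|u\otimes u\|_\Omega\le C$ and $O(u\otimes u)=0$, it follows that $\lr{[O,Z_{12}]}$ differs from $\lr{F,Z(u\otimes u)}$ by at most $C\sqrt\eps$. Moreover, $Z(u\otimes u)$ lies in the range of $q_1q_2$, so
\[
\lr{F,Z(u\otimes u)}=\lr{F_0,Z(u\otimes u)}=\nu+o(1)=b\|\varphi\|_{L^4}^4+o(1).
\]

Now multiply \eqref{test} by $N-1$ and integrate over $[0,T]$. We obtain
\[
|b|\int_0^T\|\varphi(t)\|_{L^4}^4\dd t\le C\sqrt\eps+o(1).
\]
For $b\neq0$, this is false if $\eps$ is small and $N$ is large.
\end{proof}

\section{Conclusion of the main theorems}\label{sec:concl}

\subsection{Proof of Theorem \ref{thm:1}}
Write $\gamma_N-p=-\alpha p+p\gamma_Nq+q\gamma_Np+q\gamma_Nq$. The Cauchy--Schwarz inequality and the boundedness of $q$ on $H^1$ give
\begin{equation}\label{compare}
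\alpha\le\Tr|\gamma_N-p|\le4\sqrt\alpha,\qquad C^{-1}\kappa\le\|\gamma_N-p\|_\en\le C(\sqrt\kappa+\kappa).
\end{equation}
Also $\|p-\kb\varphi\varphi\|_\en\le C\|u-\varphi\|_{H^1}$. Parts (i) and (iii) now follow from \eqref{alpha}, Theorem \ref{thm:3}(i) and Lemma \ref{lem:hartree}.

In part (ii) we have $\kappa_0\to0$, and so $\alpha\to0$ uniformly on $[0,T]$ by \eqref{alpha}. Since $\|Vu\|\le C\|u\|_{L^6}^3\le C$, cutting $u$ at a frequency $\Lambda\ge1$ gives
\[
|\cL|\le2\,\|\id(|\nabla|>\Lambda)\nabla u\|\sqrt\kappa+C\Lambda\sqrt\alpha .
\]
The set $\varphi([0,T])$ is compact in $H^1$, and $u\to\varphi$ uniformly. Letting $\Lambda\to\infty$ slowly with $N$, we get $|\cL|\le o(1)(1+\kappa)$ uniformly on $[0,T]$. Then \eqref{master} shows that $\sup_{[0,T]}\kappa\to0$, and \eqref{compare} completes the proof. \qed

\subsection{Proof of Corollary \ref{cor}}
Equation \eqref{kin} is immediate from Theorem \ref{thm:1}(ii). For the first claim, replace $\Psi_{N,0}$ by the normalization of $\id(\cN_0\le\delta N)\Psi_{N,0}$. This changes $\Psi_N(t)$ by $o(1)$ in norm, preserves $\kappa_0\to0$, and makes $\tau_N=0$. We may therefore assume convergence in the energy norm at time $t$.

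Let $O=\min(-\Delta,\Lambda)$. Since $O$ is bounded and $\alpha(t)\to0$, the observable $N^{-1}\sum_jO_j$ converges in mean square to $\lr{\varphi,O\varphi}$. The remainder $N^{-1}\sum_j(-\Delta-O)_j$ is nonnegative and commutes with it. Its expectation tends to $\lr{\varphi,(-\Delta-O)\varphi}$, which vanishes as $\Lambda\to\infty$. Markov's inequality gives the claim. \qed

\subsection{Proof of Proposition \ref{prop:tail}}
Since $b<-a^*$, there is a normalized $H^1$ solution $\chi$ of the NLS with a finite blow-up time $T_*$ \cite{Wei}. Let $\chi_j(t,x)=s_j\chi(s_j^2t,s_jx)$ with $s_j^2T\nearrow T_*$. These solutions exist beyond time $T$, their initial data are bounded in $H^1$, and $\|\nabla\chi_j(T)\|\to\infty$.

Apply \eqref{kin} to $\chi_j(0)^{\otimes N}$ for each $j$, and let $j=j(N)\to\infty$ slowly. This gives product states $\Phi_N$ with
\[
\|\nabla_1\Phi_N\|\le C,\qquad A_N:=\|\nabla_1\ee^{-\ii TH_N}\Phi_N\|\to\infty .
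\]
Let $\Psi_{N,0}$ be the normalization of $\varphi_0^{\otimes N}+A_N^{-1/2}\Phi_N$. Then $\kappa_0\le C/A_N\to0$, so $\gamma_N(0)$ converges in the energy norm by \eqref{compare}. On the other hand, \eqref{kin} for $\varphi_0^{\otimes N}$ and the triangle inequality give $\|\nabla_1\Psi_N(T)\|\ge\frac12A_N^{1/2}-C\to\infty$. \qed

\begin{thebibliography}{99}

\bibitem{AH} I. Anapolitanos and M. Hott, \emph{A simple proof of convergence to the Hartree dynamics in Sobolev trace norms}, J. Math. Phys. 57 (2016), 122108.

\bibitem{BDN} L. Bo{\ss}mann, C. Dietze and P. T. Nam, \emph{Focusing dynamics of 2D Bose gases in the instability regime}, Anal. PDE 19 (2026), 281--316; arXiv:2307.00956.

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.

\bibitem{CH} X. Chen and J. Holmer, \emph{The rigorous derivation of the 2D cubic focusing NLS from quantum many-body evolution}, Int. Math. Res. Not. (2017), 4173--4216.

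\bibitem{DFT} G. Dell'Antonio, R. Figari and A. Teta, \emph{Hamiltonians for systems of $N$ particles interacting through point interactions}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 60 (1994), 253--290.

\bibitem{Dyson} F. J. Dyson, \emph{General theory of spin-wave interactions}, Phys. Rev. 102 (1956), 1217--1230.

\bibitem{GRD} M. G. Ginzburg, S. Rademacher and G. De Palma, \emph{Exponential concentration of fluctuations in mean-field boson dynamics}, arXiv:2602.16658.

\bibitem{IO} R. J. Iorio and M. O'Carroll, \emph{Asymptotic completeness for multi-particle Schroedinger Hamiltonians with weak potentials}, Comm. Math. Phys. 27 (1972), 137--145.

\bibitem{JP} M. Jeblick and P. Pickl, \emph{Derivation of the time dependent two dimensional focusing NLS equation}, J. Stat. Phys. 172 (2018), 1398--1426.

\bibitem{JV} L. Junge and F. L. A. Visconti, \emph{Derivation of Hartree theory for two-dimensional attractive Bose gases in almost Gross--Pitaevskii regime}, arXiv:2410.23150.

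\bibitem{Kato} T. Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. 162 (1966), 258--279.

\bibitem{LNS} M. Lewin, P. T. Nam and B. Schlein, \emph{Fluctuations around Hartree states in the mean-field regime}, Amer. J. Math. 137 (2015), 1613--1650.

\bibitem{LNSS} M. Lewin, P. T. Nam, S. Serfaty and J. P. Solovej, \emph{Bogoliubov spectrum of interacting Bose gases}, Comm. Pure Appl. Math. 68 (2015), 413--471.

\bibitem{MS} A. Michelangeli and B. Schlein, \emph{Dynamical collapse of boson stars}, Comm. Math. Phys. 311 (2012), 645--687.

\bibitem{MPP} D. Mitrouskas, S. Petrat and P. Pickl, \emph{Bogoliubov corrections and trace norm convergence for the Hartree dynamics}, Rev. Math. Phys. 31 (2019), 1950024.

\bibitem{NN} P. T. Nam and M. Napi\'orkowski, \emph{Norm approximation for many-body quantum dynamics: focusing case in low dimensions}, Adv. Math. 350 (2019), 547--587.

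\bibitem{NR} P. T. Nam and S. Rademacher, \emph{Exponential bounds of the condensation for dilute Bose gases}, arXiv:2307.10622.

\bibitem{Pickl} P. Pickl, \emph{A simple derivation of mean field limits for quantum systems}, Lett. Math. Phys. 97 (2011), 151--164.

\bibitem{Rei} L. Reichmann, \emph{Dynamics of two-dimensional Bose gases in the focusing case}, arXiv:2610.33212.

\bibitem{Wei} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. 87 (1983), 567--576.

\end{thebibliography}

\end{document}
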